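\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title[Minimal energy of at most $2n$ points]{Minimal logarithmic and Riesz energy of at most $2n$ points on the sphere $\Sp^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the $N$-point configuration of minimal logarithmic energy on $\Sp^{n-1}$ for every $n\geq 2$ and every $N$ with $n+1\leq N\leq 2n$. It is unique and consists of $N-n$ mutually orthogonal regular simplices whose cardinalities differ by at most one. The same configuration is the unique minimizer of the Riesz $s$-energy for $0<s<2$, which includes the Coulomb energy. We also describe all minimizers for $s=2$ and for $s$ slightly larger than $2$, and obtain a phase transition at $s=2$ whenever $n+2\leq N\leq 2n-2$. Partial results are given for $-2<s<0$. The proofs attach a weighted design to an arbitrary spherical code and bound a potential of this design. They use no computer calculations.
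\end{abstract}

\maketitle

\section{Introduction and survey of earlier results}

Configurations of minimal energy on the unit sphere $\Sp^{n-1}\subset\RR^n$ are known for very few cardinalities, see the monograph \cite{BHS}. In every dimension, the regular simplex is optimal among $n+1$ points and the regular cross-polytope is optimal among $2n$ points. This paper treats all cardinalities in between. Theorem \ref{main}, our principal result, solves the problem in this range for the logarithmic energy and for the Riesz $s$-energy with $0<s<2$. Theorems \ref{two} and \ref{beyond} describe what happens at $s=2$ and immediately after it.

By a {\it spherical code} we mean a list $C=(x_1,\ldots,x_N)$ of points of $\Sp^{n-1}$, $n\geq 2$, with repetitions allowed. Codes that differ by an orthogonal map and a relabeling are called {\it congruent}. For $s>-2$, the {\it $s$-energy} of $C$ is
$$
E_s(C):=\sum_{i\neq j}K_s(|x_i-x_j|),\qquad
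K_s(\rho):=\begin{cases}\rho^{-s},& s>0,\\ -\log\rho,& s=0,\\ -\rho^{-s},& -2<s<0,\end{cases}
$$
where $K_s(0)=\infty$ for $s\geq0$. The problem is to find
\begin{equation}\label{problem}
\min\{E_s(C): C\in(\Sp^{n-1})^N\}
\end{equation}
together with all codes attaining the minimum. For $s=0$ one maximizes the product of the distances. The solutions are the logarithmic Fekete points, which on $\Sp^2$ are the subject of Smale's seventh problem \cite{Sma}. The case $s=1$ is Thomson's problem, and $s=-1$ asks for the largest sum of distances.

Regular simplices ($N\leq n+1$) and the cross-polytope ($N=2n$) solve \eqref{problem} for every $s$, see Kolushov and Yudin \cite{KY} and Cohn and Kumar \cite{CK}. These codes are universally optimal, whereas no universally optimal code exists for $n+1<N<2n$ \cite{CK}. The best-packing problem in this range is understood. Rankin \cite{Ran} showed that the optimal angle is $\pi/2$, and Kuperberg \cite{Kup} showed that every optimal packing splits into $N-n$ mutually orthogonal parts.

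For the energy, even the first case $n=3$, $N=5$ has been difficult. The triangular bipyramid was proved optimal for $s=0$ by Dragnev, Legg, and Townsend \cite{DLT}. Computer-assisted proofs were given by Hou and Shao \cite{HS} for $s=-1$ and by Schwartz \cite{Sch1,Sch2}, first for $s=1,2$ and later for all $s$ up to $15.048\ldots$. In higher dimensions, Dragnev \cite{Dra} solved the logarithmic problem for $N=n+2$ and $n=4,5$. Dragnev and Musin \cite{DM} solved it for $N=n+2$ and all $n$ by classifying the stationary configurations. Their minimizer is a pair of orthogonal regular simplices of nearly equal size. The expected answer for $N=n+r$, $3\leq r\leq n-1$, is a union of $r$ such simplices (cf.\ the open problems in \cite{DM}). To the best of our knowledge, \eqref{problem} has not been solved for any of these cardinalities and any $s$. Recent exact solutions, such as those for $288$ points on $\Sp^{15}$ \cite{CLL} and for eight points on $\Sp^2$ \cite{KLT}, concern individual cases with $N>2n$ and rely on computer-generated certificates.

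Related bounds appear in the paper of Borodachov, Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BBDHSS}. There, the potential of a weighted design is bounded using only the exactness of the design \cite[Section 5]{BBDHSS}. The energy of a weighted code is bounded by interpolating the potential function, discarding positive definite terms, and accounting separately for the mass on the diagonal \cite[Section 7]{BBDHSS}. This develops the linear programming method of Yudin \cite{Yud} and of Cohn and Kumar \cite{CK}. We take similar steps with a weighted design that every spherical code carries, namely the one formed by its linear dependencies. The design supplies a separate interpolation node for each pair of points of the code, and the resulting bound, with its diagonal terms, is an average of a potential of the design.

Passing to the space of linear dependencies is the classical Gale transform, known in frame theory as the Naimark complement. Bukh and Cox \cite{BC} used it to bound the coherence of a code. Glazyrin and Park \cite{GP} used it to bound $p$-frame energies, and theirs is the closest earlier argument known to us.

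Section 2 introduces the optimal codes and computes their energy. The dual weighted design is constructed in Section 3, and its potential is estimated in Section 4. We solve the minimization problem for $s<2$ in Section 5 and study the exponent $s=2$ in Section 6. Section 7 contains examples. One elementary inequality is deferred to the Appendix.

\section{Split codes and their energy}

Throughout the paper, $N\geq n+1$, $r:=N-n$, and $t_{ij}:=x_i\cdot x_j$. A {\it regular simplex with $k\geq2$ vertices} is a set of $k$ unit vectors with pairwise dot products $-1/(k-1)$. Its vertices add up to zero, and up to a factor this is their only linear dependency.

\begin{definition}
Let $m_1,\ldots,m_r\geq2$ be integers with sum $N$. The {\it split code of type} $(m_1,\ldots,m_r)$ is the union of regular simplices with $m_1,\ldots,m_r$ vertices lying in mutually orthogonal subspaces of $\RR^n$. It is {\it balanced} if the numbers $m_a$ differ by at most one.
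\end{definition}

A split code spans $\RR^n$, since $\sum_a(m_a-1)=n$. For $n+1\leq N\leq 2n$ there is exactly one balanced split code up to congruence. We denote it by $T_{n,N}$.

Put $\beta:=1+s/2>0$ and
$$
f_s(t):=\int_0^t(1-\tau)^{-\beta}\,d\tau,\qquad \EE_s(C):=\sum_{i\neq j}f_s(t_{ij}).
$$
Since $K_s(\sqrt{2-2t})$ is an increasing affine function of $f_s(t)$, the energies $E_s$ and $\EE_s$ have the same minimizers. For $\xi<1$, let
$$
\Lambda(\xi):=\int_0^\xi(1-\eta)^{\beta-2}\,d\eta,\qquad
\Gamma(\xi):=\int_0^\xi\eta(1-\eta)^{\beta-2}\,d\eta .
$$
Differentiation shows that
\begin{equation}\label{diag}
(1-\xi)^\beta-\beta\Gamma(\xi)=1-\beta\Lambda(\xi).
\end{equation}
For $|\xi|<1$ we have the expansions
\begin{equation}\label{ek}
(1-\xi)^{\beta-2}=\sum_{k\geq0}e_k\xi^k,\qquad e_k=\prod_{l=1}^k\Big(1-\frac{s}{2l}\Big),
\end{equation}
and
\begin{equation}\label{W}
W(\xi):=\Lambda(\xi)-\frac{\Gamma(\xi)}{\xi}-\frac{\xi}{2}=\sum_{p\geq2}a_p\xi^p,\qquad a_p:=\frac{e_{p-1}}{p(p+1)}.
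\end{equation}
For real $k>1$, set
$$
\Phi(k):=kW(1/k)=\sum_{p\geq2}a_pk^{1-p}.
$$
If $s<2$, then all $a_p$ are positive, so $W$ is strictly convex on $[0,1)$ and $\Phi$ is strictly decreasing.

\begin{lemma}\label{tangent}
For $s>-2$, $t\in[-1,1]$, and $\xi<1$,
$$
f_s(t)\geq(1-\xi)^\beta\,t-\beta\Gamma(\xi),
$$
with equality if and only if $(1-t)(1-\xi)=1$.
\end{lemma}

\begin{proof}
The function $f_s$ is strictly convex on $(-\infty,1)$. Its tangent line at $\tau=-\xi/(1-\xi)$ has slope $(1-\xi)^\beta$. The intercept $f_s(\tau)-\tau f_s'(\tau)$ vanishes at $\xi=0$, and its derivative in $\xi$ is
$-\tau\frac{d}{d\xi}(1-\xi)^\beta=-\beta\xi(1-\xi)^{\beta-2}$.
Hence the intercept equals $-\beta\Gamma(\xi)$.
\end{proof}

\begin{lemma}\label{split}
Let $s>-2$. A split code $C$ of type $(m_1,\ldots,m_r)$ has
\begin{equation}\label{splitenergy}
\EE_s(C)=-N+\beta\Big(\frac r2+\sum_{a=1}^r\Phi(m_a)\Big).
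\end{equation}
The function $\Phi$ is strictly convex for $s<2$, identically zero for $s=2$, and strictly concave for $s>2$.
\end{lemma}

\begin{proof}
Orthogonal pairs contribute $f_s(0)=0$. By the equality case of Lemma \ref{tangent} with $\xi=1/k$ and by \eqref{diag}, a simplex with $k$ vertices contributes
$$
-k(1-\xi)^\beta-\beta k(k-1)\Gamma(\xi)=-k+\beta k\Big(\Lambda(\xi)-\frac{\Gamma(\xi)}{\xi}\Big)=-k+\beta\Big(\frac12+\Phi(k)\Big).
$$
This proves \eqref{splitenergy}. For $s=2$ all $a_p$ vanish. In general, \eqref{ek} gives
$$
\Phi''(k)=\sum_{p\geq2}\frac{p-1}{p+1}\,e_{p-1}k^{-p-1}=(2-\beta)\int_0^{1/k}\eta^2(1-\eta)^{\beta-3}\,d\eta,
$$
which has the sign of $2-s$.
\end{proof}

\section{The weighted design dual to a spherical code}

Let $C$ be any $N$-point code on $\Sp^{n-1}$. The vectors $c\in\RR^N$ with $\sum_ic_ix_i=0$ form a space of dimension at least $r$. Choose $r$ orthonormal vectors in this space, and let $Y$ be the $N\times r$ matrix having them as columns. Denote the rows of $Y$ by $y_1,\ldots,y_N\in\RR^r$. Then $Q:=YY^{T}$ is an orthogonal projection of rank $r$ with entries $Q_{ij}=y_i\cdot y_j$.

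\begin{definition}
Let $q_i:=Q_{ii}$ and $I:=\{i:q_i>0\}$. The points $u_i:=y_i/\sqrt{q_i}\in\Sp^{r-1}$ with the weights $q_i$, $i\in I$, form a {\it dual design} of $C$. We write $v_{ij}:=(u_i\cdot u_j)^2$.
\end{definition}

\begin{lemma}\label{dual}
We have $0\leq q_i<1$, $|Q_{ij}|<1$, and $\sum_iq_i=r$. Moreover,
\begin{gather}
\sum_{j\in I}q_j(u\cdot u_j)^2=1,\qquad u\in\Sp^{r-1},\label{design}\\
\sum_{j=1}^NQ_{ij}t_{ij}=0,\qquad i=1,\ldots,N,\label{kernel}\\
M_p:=\sum_{i,j=1}^NQ_{ij}^{\,p}\,t_{ij}\geq0,\qquad p=0,1,2,\ldots.\label{schur}
\end{gather}
\end{lemma}

\begin{proof}
The diagonal entries of an orthogonal projection lie in $[0,1]$ and add up to its rank. If $q_i=1$, then the $i$-th coordinate vector lies in the range of $Q$, which forces $x_i=0$. So $q_i<1$ and $|Q_{ij}|\leq\sqrt{q_iq_j}<1$. The left-hand side of \eqref{design} is $|Yu|^2=1$. Each row of $Q$ is a linear dependency of $C$, which gives \eqref{kernel}. Finally, $M_p=\big|\sum_iy_i^{\otimes p}\otimes x_i\big|^2$, as in Schur's product theorem.
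\end{proof}

\begin{remark}
In the terminology of \cite{BBDHSS}, identity \eqref{design} says that the points $u_j$ with the weights $q_j/r$ form a weighted $(1,1)$-design. We do not merge coinciding points, because their number matters below. The dual design of a split code of type $(m_1,\ldots,m_r)$ is an orthonormal basis whose $a$-th vector is repeated $m_a$ times, each time with weight $1/m_a$.
\end{remark}

The next lemma turns a sum over pairs into an average of potentials.

\begin{lemma}\label{symm}
Let $H(z)=\sum_{p\geq2}\gamma_pz^p$ have positive coefficients and converge for $|z|<R$. Let $\alpha$ be a positive non-decreasing function on $[0,1)$ with $q\alpha(q)<R$. Put
$$
z_j:=q_j\alpha(q_j),\qquad Z_{ij}:=\tfrac12\big(\alpha(q_i)+\alpha(q_j)\big)Q_{ij}.
$$
Then $|Z_{ij}|<R$ and
$$
\sum_{i,j=1}^NH(Z_{ij})\leq\sum_{i,j\in I}\frac{q_iv_{ij}}{q_j}\Big(H(z_j)-\gamma_3z_j^3\big(1-\sqrt{v_{ij}}\big)-\gamma_4z_j^4(1-v_{ij})\Big).
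$$
The inequality is strict if $Q$ has a negative entry.
\end{lemma}

\begin{proof}
Since $\alpha$ is non-decreasing, $|Z_{ij}|\leq\max\{z_i,z_j\}<R$. Also $Z_{ij}=0$ unless $i,j\in I$. Write $\alpha_i=\alpha(q_i)$. For $i,j\in I$ and $p\geq2$,
\begin{align*}
|Z_{ij}|^p&=v_{ij}^{p/2}q_iq_j\Big(\frac{\alpha_i+\alpha_j}{2}\Big)^p(q_iq_j)^{(p-2)/2}\\
&\leq v_{ij}^{p/2}q_iq_j\,\frac{\alpha_i^p+\alpha_j^p}{2}\cdot\frac{q_i^{p-2}+q_j^{p-2}}{2}
\leq v_{ij}^{p/2}q_iq_j\,\frac{\alpha_i^pq_i^{p-2}+\alpha_j^pq_j^{p-2}}{2},
\end{align*}
where the last step is Chebyshev's sum inequality. By symmetry in $i$ and $j$,
$$
\sum_{i,j}|Z_{ij}|^p\leq\sum_{i,j\in I}\frac{q_i}{q_j}\,v_{ij}^{p/2}z_j^p .
$$
Multiply by $\gamma_p$ and sum over $p$, replacing $v_{ij}^{p/2}$ by the larger number $v_{ij}$ when $p\geq5$. It remains to note that $H(Z)\leq H(|Z|)$, with strict inequality for $Z<0$.
\end{proof}

\section{A lower bound for potentials of weighted designs}

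In this section $-2<s<2$. Set $(\theta_2,\theta_3):=(2,3)$ if $s\geq0$ and $(\theta_2,\theta_3):=(\frac12,0)$ if $s<0$. For $q\in(0,1)$ and $v\in[0,1]$, define
\begin{equation}\label{F}
F(q,v):=v\Big(W(q)+\theta_2a_2q^2(1-\sqrt v)+\theta_3a_3q^3(1-v)\Big).
\end{equation}
The function $F$ is strictly concave in $v$. It satisfies $F(q,v)\geq vW(q)$, with equality only for $v\in\{0,1\}$. We consider the following potential of a weighted design:
$$
U(u):=\sum_{j\in I}F\big(q_j,(u\cdot u_j)^2\big),\qquad u\in\Sp^{r-1}.
$$
Given an integer $m\geq2$, let $A-Bk$ be the linear function of $k$ interpolating $\Phi$ at $m$ and $m+1$. Thus
$$
B:=\Phi(m)-\Phi(m+1)>0,\qquad A:=\Phi(m)+mB .
$$
Like the bounds in \cite[Section 5]{BBDHSS}, the next estimate holds at every point of the sphere and uses only the exactness of the design.

\begin{theorem}\label{potential}
Let either $0\leq s<2$ and $m\geq2$, or $-2<s<0$ and $m\geq7$. Suppose that finitely many points $u_j\in\Sp^{r-1}$ and weights $q_j\in(0,1)$, $j\in I$, satisfy \eqref{design}. Then
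\begin{equation}\label{Ubound}
U(u)\geq A-B\sum_{j\in I}(u\cdot u_j)^2,\qquad u\in\Sp^{r-1}.
\end{equation}

If equality holds at $u$, then there is $k\in\{m,m+1\}$ such that exactly $k$ of the points $u_j$ are equal to $\pm u$, each of them has weight $1/k$, and all other points are orthogonal to $u$.
\end{theorem}

\begin{proof}
By \eqref{design}, the numbers $v_j=(u\cdot u_j)^2$ form a point of the polytope
$$
P:=\Big\{(v_j)\in[0,1]^I:\ \sum_jq_jv_j=1\Big\}.
$$
The function $S:=\sum_j\big(F(q_j,v_j)+Bv_j\big)$ is strictly concave on $P$, so it attains its minimum only at vertices. It is therefore enough to show that $S\geq A$ at the vertices and to examine equality there.

A vertex has at most one coordinate in $(0,1)$. Let $k$ be the number of its coordinates equal to $1$. Since all weights are less than $1$, we have $k\geq1$. Let $\xi$ be the mean of the corresponding $k$ weights. By Lemma \ref{split},
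\begin{equation}\label{chord}
\Phi(\mu)+B\mu>A\qquad\text{for }\mu\in(1,\infty)\setminus[m,m+1].
\end{equation}

Suppose first that no coordinate lies in $(0,1)$. Then $k\xi=1$ and $k\geq2$. Jensen's inequality and \eqref{chord} give $S\geq\Phi(k)+Bk\geq A$. Equality requires $k\in\{m,m+1\}$ and that all $k$ weights equal $1/k$.

Suppose now that one coordinate equals $v\in(0,1)$, and let $\eta$ be the corresponding weight. Then $k\xi+v\eta=1$, so $k+v>1$, and
$$
S\geq kW(\xi)+F(\eta,v)+B(k+v).
$$
If $k\neq m$, we use $F(\eta,v)\geq vW(\eta)$, Jensen's inequality, and \eqref{chord} to get
$$
S\geq\Phi(k+v)+B(k+v)>A .
$$
If $k=m$, Lemma \ref{fraction} in the Appendix gives
$$
S>(1-v)\Phi(m)+v\Phi(m+1)+B(m+v)=A .\qedhere
$$
\end{proof}

\section{Energy minimization for $-2<s<2$}

We first bound the energy of a code by the potential of its dual design.

\begin{proposition}\label{transfer}
Let $-2<s<2$. For every $N$-point code $C$ on $\Sp^{n-1}$ and every dual design of $C$,
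\begin{equation}\label{Ebound}
\EE_s(C)\geq-N+\beta\Big(\frac r2+\sum_{i\in I}q_iU(u_i)\Big).
\end{equation}

If equality holds, then $Q$ has non-negative entries, and $t_{ij}=-Q_{ij}/(1-Q_{ij})$ for all $i\neq j$ such that $Q_{ij}=0$ or $Q_{ij}=q_i=q_j$.
\end{proposition}

\begin{proof}
Suppose that numbers $\xi_{ij}<1$ satisfy $\xi_{ii}=q_i$ and
\begin{equation}\label{nodes}
\sum_{i,j=1}^N(1-\xi_{ij})^\beta\,t_{ij}\geq0 .
\end{equation}
Apply Lemma \ref{tangent} to each pair $i\neq j$ with the node $\xi_{ij}$, and then add and subtract the diagonal terms. By \eqref{nodes} and \eqref{diag},
\begin{equation}\label{first}
\EE_s(C)\geq-N+\beta\Big(\sum_{j\in I}\Lambda(q_j)-\sum_{i,j=1}^N\Gamma(\xi_{ij})\Big).
\end{equation}
We will choose the nodes so that, in addition,
\begin{equation}\label{second}
\sum_{i,j=1}^N\Gamma(\xi_{ij})\leq\sum_{i,j\in I}q_i\Big(v_{ij}\frac{\Gamma(q_j)}{q_j}+v_{ij}W(q_j)-F(q_j,v_{ij})\Big).
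\end{equation}

{\it Case $0\leq s<2$.} Take $\xi_{ij}:=Q_{ij}$. Since $1\leq\beta<2$, we have
$$
(1-\xi)^\beta=1-\beta\xi+\sum_{p\geq2}b_p\xi^p,\qquad |\xi|<1,
$$
with all $b_p\geq0$. By \eqref{kernel}, $M_1=0$. Hence the sum in \eqref{nodes} equals $M_0+\sum_{p\geq2}b_pM_p$, which is non-negative by \eqref{schur}. Now apply Lemma \ref{symm} with $\alpha\equiv1$ and $H=\Gamma$. Here $\gamma_p=e_{p-2}/p>0$, and in particular $\gamma_3=2a_2$ and $\gamma_4=3a_3$. This gives \eqref{second}.

{\it Case $-2<s<0$.} Now $0<\beta<1$. The function
$$
z(\xi):=\frac{1-(1-\xi)^\beta}{\beta}
$$
is an increasing convex bijection of $(-\infty,1)$ onto $(-\infty,1/\beta)$ with $z(0)=0$ and $z'(0)=1$. Therefore $\alpha(q):=z(q)/q$, $\alpha(0):=1$, is non-decreasing and at least $1$ on $[0,1)$. Differentiation shows that $\Gamma(\xi)=H(z(\xi))$, where
$$
H(z):=\int_0^z\big((1-\beta\zeta)^{-1/\beta}-1\big)\,d\zeta=\frac{z^2}{2}+\frac{1+\beta}{6}z^3+\cdots .
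$$
This series has positive coefficients and converges for $|z|<1/\beta$. Take $Z_{ij}$ from Lemma \ref{symm} and define $\xi_{ij}$ by $z(\xi_{ij})=Z_{ij}$. Then $\xi_{ii}=q_i$. By \eqref{kernel}, $\sum_{i,j}Z_{ij}t_{ij}=0$, so the sum in \eqref{nodes} equals $M_0\geq0$. Lemma \ref{symm} gives \eqref{second}, because $z_j\geq q_j$ and
$$
\gamma_3=\frac{1+\beta}{6}\geq\frac{2-\beta}{12}=\theta_2a_2 .
$$

In both cases, \eqref{design} allows us to write $\Lambda(q_j)=\sum_{i\in I}q_iv_{ij}\Lambda(q_j)$. Together with \eqref{second} and \eqref{W}, this shows that the expression in parentheses in \eqref{first} is at least
$$
\sum_{i,j\in I}q_i\Big(\frac{v_{ij}q_j}{2}+F(q_j,v_{ij})\Big)=\frac r2+\sum_{i\in I}q_iU(u_i).
$$
This proves \eqref{Ebound}.

If equality holds, then $Q_{ij}\geq0$ by Lemma \ref{symm}, and $(1-t_{ij})(1-\xi_{ij})=1$ for $i\neq j$ by Lemma \ref{tangent}. In both cases $\xi_{ij}=Q_{ij}$ whenever $Q_{ij}=0$ or $Q_{ij}=q_i=q_j$.
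\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq2$, $n+1\leq N\leq2n$, and $0\leq s<2$. Then every $N$-point code $C$ on $\Sp^{n-1}$ satisfies
$$
E_s(C)\geq E_s(T_{n,N}),
$$
and equality holds if and only if $C$ is congruent to $T_{n,N}$.

The same conclusion holds for $-2<s<0$ provided that $N-n$ divides $n$ or $N\leq7n/6$.
\end{theorem}

\begin{proof}
Let $m:=\lfloor N/r\rfloor$. Then $m\geq2$, and each simplex of $T_{n,N}$ has $m$ or $m+1$ vertices. Hence $\Phi(m_a)=A-Bm_a$ for every $a$, and Lemma \ref{split} gives
\begin{equation}\label{target}
\EE_s(T_{n,N})=-N+\beta\Big(\frac r2+rA-BN\Big).
\end{equation}

Assume first that $s\geq0$ or $N\leq7n/6$. The latter condition means that $m\geq7$, so Theorem \ref{potential} applies to a dual design of $C$. Using \eqref{Ubound} at the points $u_i$ and then \eqref{design} at the points $u_j$, we obtain
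\begin{equation}\label{average}
\sum_{i\in I}q_iU(u_i)\geq rA-B\sum_{j\in I}\sum_{i\in I}q_iv_{ij}=rA-B|I|\geq rA-BN .
\end{equation}
Proposition \ref{transfer} and \eqref{target} now yield $\EE_s(C)\geq\EE_s(T_{n,N})$.

Suppose that equality holds. Then $|I|=N$, and \eqref{Ubound} is an equality at every $u_i$. By Theorem \ref{potential}, any two of the points $u_i$ are parallel or orthogonal. They span $\RR^r$ by \eqref{design}, so they fall into exactly $r$ classes of parallel points. Each class has $k\in\{m,m+1\}$ elements, all of weight $1/k$. Thus $|Q_{ij}|=1/k$ within such a class, and $Q_{ij}=0$ between classes. By the equality statement of Proposition \ref{transfer}, within a class we have $Q_{ij}=1/k$ and, for $i\neq j$, $t_{ij}=-1/(k-1)$. Between classes, $t_{ij}=0$. So $C$ is a balanced split code.

It remains to treat the case when $s<0$ and $r$ divides $n$, so that $N=mr$. By \eqref{F}, \eqref{design}, and Jensen's inequality,
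$$
\sum_{i\in I}q_iU(u_i)\geq\sum_{j=1}^NW(q_j)\geq NW(1/m)=r\Phi(m)=rA-BN .
$$
Equality forces $q_j=1/m$ for all $j$ and $v_{ij}\in\{0,1\}$ for all $i,j$. By \eqref{design}, the points $u_i$ then form $r$ mutually orthogonal classes of $m$ parallel points, and we conclude as before.
\end{proof}

\begin{remark}
Theorem \ref{main} leaves open the case when $-2<s<0$, $N>7n/6$, and $N-n$ does not divide $n$. The restriction comes only from Lemma \ref{fraction}.
\end{remark}

\section{The phase transition at $s=2$}

At $s=2$ the bound does not depend on the weights of the dual design, and the minimizer is in general no longer unique.

\begin{theorem}\label{two}
Let $n\geq2$ and $N\geq n+1$. Every $N$-point code $C$ on $\Sp^{n-1}$ satisfies
\begin{equation}\label{s2}
\sum_{i\neq j}\frac{1}{|x_i-x_j|^2}\geq\frac{N(N-1)-n}{2}.
\end{equation}
Equality holds if and only if $C$ is a split code, of any type.
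\end{theorem}

\begin{proof}
We may assume that the points are distinct. Since $f_2(t)=t/(1-t)$, inequality \eqref{s2} says that $\EE_2(C)\geq-n$. Split codes attain equality by Lemma \ref{split}.

For $s=2$, Lemma \ref{tangent} takes the form of the identity
$$
\frac{t}{1-t}=(1-\xi)^2t-\xi^2+\frac{(t+\xi-t\xi)^2}{1-t}.
$$
Put $t=t_{ij}$ and $\xi=Q_{ij}$, and sum over $i\neq j$. Using $M_1=0$ and $\sum_{i,j}Q_{ij}^2=\sum_iq_i=r$, we get
\begin{equation}\label{sos}
\EE_2(C)+n=M_0+M_2+\sum_{i\neq j}\frac{(t_{ij}+Q_{ij}-t_{ij}Q_{ij})^2}{1-t_{ij}}\geq0 .
\end{equation}

Suppose that equality holds. Then $M_0=M_2=0$ and $t_{ij}=-Q_{ij}/(1-Q_{ij})$ for $i\neq j$. No $y_i$ vanishes, for otherwise $x_i$ would be orthogonal to all other points, contradicting $|\sum_jx_j|^2=M_0=0$. By \eqref{kernel},
$$
0=M_2=\sum_{i,j}\Big(Q_{ij}-\frac{q_i+q_j}{2}\Big)Q_{ij}t_{ij}=\frac12\sum_{i\neq j}|y_i-y_j|^2\frac{Q_{ij}^2}{1-Q_{ij}} .
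$$
So any two of the vectors $y_i$ are equal or orthogonal. They span $\RR^r$ and hence form $r$ classes of equal vectors. Since $Q^2=Q$, the entries of $Q$ within a class of size $k$ equal $1/k$, and $k\geq2$ because $q_i<1$. The formula for $t_{ij}$ now shows that $C$ is a split code.
\end{proof}

Beyond $s=2$, the least balanced split code takes over. For $n+1\leq N\leq2n$, let $T'_{n,N}$ be the split code of type $(2,\ldots,2,2n-N+2)$. It differs from $T_{n,N}$ exactly when $n+2\leq N\leq2n-2$.

\begin{theorem}\label{beyond}
Let $n\geq2$ and $n+1\leq N\leq2n$. There is $s^*=s^*(n,N)>2$ such that for $2<s<s^*$ the code $T'_{n,N}$ is, up to congruence, the unique minimizer of the $s$-energy.

If $n+2\leq N\leq2n-2$, then $T_{n,N}$ is not a minimizer for any $s>2$.
\end{theorem}

\begin{proof}
For $s>2$ the function $\Phi$ is strictly concave. By \eqref{splitenergy}, $T'_{n,N}$ then has smaller energy than any split code of another type. This proves the second assertion. For the first one, it remains to show that all minimizers are split codes when $s$ is close to $2$.

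Let $C^0$ be a split code, and let $J_1,\ldots,J_r$ be the index sets of its simplices. It is a critical point of every $\EE_s$, because $\sum_{j\neq i}f_s'(t_{ij})x_j$ is a multiple of $x_i$. We claim that the Hessian of $\EE_2$ at $C^0$ vanishes only in the directions of rotations.

Codes near $C^0$ span $\RR^n$, so $Q$ is a smooth function of the code. Put $X_{kl}:=\sum_iQ_{ki}Q_{li}x_i$. Then $M_2=\sum_{k,l}|X_{kl}|^2$, so \eqref{sos} is a sum of squares of smooth functions vanishing at $C^0$. Let a dot denote differentiation in a direction in which the Hessian vanishes. Then
\begin{equation}\label{lin}
\dot X_{kl}=0,\qquad (1-Q_{ij})\dot t_{ij}+(1-t_{ij})\dot Q_{ij}=0,\quad i\neq j .
\end{equation}
From $Q^2=Q$ we get $\dot Q=\dot QQ+Q\dot Q$ and $Q\dot QQ=0$. The latter means that the entries of $\dot Q$ add up to zero over each set $J_a\times J_b$.

For $k\in J_a$, $l\in J_b$, and $a\neq b$,
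$$
0=\dot X_{kl}=\frac1{m_b}\sum_{i\in J_b}\dot Q_{ki}x_i+\frac1{m_a}\sum_{i\in J_a}\dot Q_{li}x_i .
$$
The two sums are orthogonal, so both vanish. Hence $\dot Q_{ki}$ does not depend on $i\in J_b$, and by symmetry $\dot Q$ is constant on $J_a\times J_b$. This constant is zero, and \eqref{lin} gives $\dot t_{ij}=0$ on $J_a\times J_b$.

Now fix $a$ and write $\mu=m_a$. For $i,j\in J_a$ we have $\dot Q_{ij}=\delta_i+\delta_j$, where $\delta_i:=\frac1\mu\sum_{l\in J_a}\dot Q_{il}$ and $\sum_{i\in J_a}\delta_i=0$. By \eqref{lin},
$$
\dot t_{ij}=-\frac{\mu^2}{(\mu-1)^2}(\delta_i+\delta_j),\qquad i\neq j .
$$
Differentiating \eqref{kernel}, we obtain
$$
0=\sum_j\big(\dot Q_{ij}t_{ij}+Q_{ij}\dot t_{ij}\big)=\frac{\mu}{\mu-1}\delta_i-\frac{\mu(\mu-2)}{(\mu-1)^2}\delta_i=\frac{\mu\,\delta_i}{(\mu-1)^2}.
$$
Thus $\dot t_{ij}=0$ for all $i$ and $j$. Since $C^0$ spans $\RR^n$, the direction is an infinitesimal rotation, and the claim is proved.

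Take a small coordinate ball centered at $C^0$ in a slice transversal to the orbit of $C^0$ under the orthogonal group. By the claim, $\EE_s$ is strictly convex on this ball for all $s$ close to $2$. Its critical point $C^0$ is therefore its only minimizer there.

Finally, consider global minimizers of $\EE_s$ for a sequence $s\to2$. Their energies $E_s$ are bounded, so their points are uniformly separated. A subsequence thus converges to a minimizer of $\EE_2$, which is a split code $C^0$ by Theorem \ref{two}. By the previous paragraph, the members of this subsequence are eventually congruent to $C^0$.
\end{proof}

\section{Examples}

Let $(m_1,\ldots,m_r)$ be the type of $T_{n,N}$. For $s=0$, Theorem \ref{main} is the sharp inequality
$$
\prod_{i<j}|x_i-x_j|^2\leq2^{\binom N2}\prod_{a=1}^r\Big(\frac{m_a}{m_a-1}\Big)^{\binom{m_a}{2}},\qquad n+1\leq N\leq2n .
$$
For $r=2$ this recovers the optimality result of \cite{DM}.

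The code $T_{3,5}$ is the triangular bipyramid. Its optimality for $0\leq s\leq2$ is known \cite{DLT,Sch1,Sch2}. Theorems \ref{main} and \ref{two} prove it without a computer, including the five-electron case of Thomson's problem.

For six points on $\Sp^3$, the unique minimizer for $-2<s<2$ consists of two equilateral triangles in orthogonal planes. At $s=2$ there is exactly one more minimizer, the bipyramid over a regular tetrahedron, and both have $E_2=13$. The bipyramid is the unique minimizer for $s$ slightly larger than $2$.

The first case with $n+3\leq N\leq2n-1$ is that of seven points on $\Sp^3$. The code $T_{4,7}$ consists of an equilateral triangle and a square in orthogonal planes. Hence any seven points on $\Sp^3$ satisfy
$$
\prod_{i<j}|x_i-x_j|\leq3072\sqrt3,\qquad
\sum_{i<j}\frac1{|x_i-x_j|}\geq1+\sqrt3+8\sqrt2,
$$
and in each inequality equality holds only for this code.

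\appendix

\section{Proof of the inequality used in Theorem \ref{potential}}

\begin{lemma}\label{fraction}
Let either $0\leq s<2$ and $m\geq2$, or $-2<s<0$ and $m\geq7$. If $\xi,\eta,v\in(0,1)$ and $m\xi+v\eta=1$, then
$$
mW(\xi)+F(\eta,v)>(1-v)\Phi(m)+v\Phi(m+1).
$$
\end{lemma}

\begin{proof}
Put $\rho:=\sqrt v$ and
$$
c_2:=1+\theta_2(1-\rho),\qquad c_3:=1+\theta_3(1-v),\qquad c_p:=1\quad(p\geq4).
$$
The difference of the two sides is $\sum_{p\geq2}a_p\Delta_p$, where
$$
\Delta_p:=m\xi^p+c_pv\eta^p-(1-v)m^{1-p}-v(m+1)^{1-p}.
$$
If $\sigma\geq1$ and $\sigma^{p-1}\leq c_p$, then Jensen's inequality gives
\begin{equation}\label{jensen}
m\xi^p+c_pv\eta^p\geq m\xi^p+\frac v\sigma(\sigma\eta)^p\geq\Big(m+\frac v\sigma\Big)^{1-p}.
\end{equation}

Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$ in three variables. For $0<w<1$, put $\kappa(w):=\frac{w(1-w)}{m(m+1)(m+w)}$. Then
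\begin{equation}\label{error}
\begin{split}
&(1-w)m^{1-p}+w(m+1)^{1-p}-(m+w)^{1-p}\\
&\qquad=\kappa(w)\,h_{p-2}\Big(\frac1m,\frac1{m+w},\frac1{m+1}\Big).
\end{split}
\end{equation}
Indeed, the left-hand side is $w(1-w)$ times the second divided difference of $x^{1-p}$ at $m$, $m+w$, $m+1$. This divided difference is the coefficient of $\zeta^{p-2}$ in that of $1/(x-\zeta)$, which equals $1/\big((m-\zeta)(m+w-\zeta)(m+1-\zeta)\big)$.

Taking $\sigma=1$ in \eqref{jensen}, we obtain
\begin{equation}\label{tail}
\Delta_p\geq-\kappa(v)\,h_{p-2}\Big(\frac1m,\frac1m,\frac1{m+1}\Big),\qquad p\geq2 .
\end{equation}
For $p=2$ we can do better by taking $\sigma=c_2$. Since $m\theta_2>1+\rho$ and $mc_2+v\leq c_2(m+v)$,
$$
\Delta_2\geq\frac{v(1-\rho)(m\theta_2-1-\rho)}{m(m+1)(mc_2+v)}\geq\kappa(v)\,\frac{m\theta_2-1-\rho}{(1+\rho)c_2}.
$$
If $s\geq0$, the last fraction is at least $\frac{3-\rho}{(1+\rho)(3-2\rho)}$. This exceeds $\frac34$, because $6\rho^2-7\rho+3>0$. If $s<0$, the fraction equals $\frac{m-2-2\rho}{(1+\rho)(3-\rho)}$. Its numerator exceeds $3$ and its denominator is less than $4$. In both cases,
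\begin{equation}\label{surplus}
\Delta_2>\tfrac34\kappa(v).
\end{equation}

{\it Case $0\leq s<2$.} For $p=3$ we may take $\sigma=2-v$, since $(2-v)^2\leq4-3v=c_3$. Put $w:=v/(2-v)$ and $\lambda:=\frac1m+\frac1{m+1}$. Then
$$
v-w=\frac{w(1-w)}{1+w},\qquad \frac1{m^2}-\frac1{(m+1)^2}=\frac{\lambda}{m(m+1)}.
$$
By \eqref{jensen} and \eqref{error},
\begin{align*}
\Delta_3&\geq\frac{(v-w)\lambda}{m(m+1)}-\kappa(w)\Big(\lambda+\frac1{m+w}\Big)\\
&=\frac{\kappa(w)}{1+w}\Big((m-1)\lambda-\frac{1+w}{m+w}\Big)>0,
\end{align*}
because $\frac{1+w}{m+w}\leq\frac2{m+1}<\lambda$.

It remains to bound the terms with $p\geq4$. The sequence \eqref{ek} is non-increasing, so $a_p\leq\frac{6a_2}{p(p+1)}$. At the point $(\frac12,\frac12,\frac13)$ we have $h_k=(k+1)2^{-k}+\frac13h_{k-1}$. By induction,
$$
h_k\big(\tfrac12,\tfrac12,\tfrac13\big)=2^{-k}\big(3k-3+4(\tfrac23)^k\big)\leq2^{-k}\,\frac{(k+2)(k+3)}{4},\qquad k\geq2 .
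$$
The last inequality reads $k^2-7k+18\geq16(\frac23)^k$. For $k=2$ it is $8\geq\frac{64}9$. For $k\geq3$ its left-hand side is at least $6$ and its right-hand side is less than $5$. Since $m\geq2$, estimate \eqref{tail} yields
$$
\sum_{p\geq4}a_p\Delta_p\geq-\tfrac32a_2\kappa(v)\sum_{k\geq2}2^{-k}=-\tfrac34a_2\kappa(v).
$$
Together with \eqref{surplus} and $\Delta_3>0$, this proves the lemma in this case.

{\it Case $-2<s<0$.} By \eqref{ek},
$$
\frac{e_{p-1}}{e_1}\leq\prod_{l=2}^{p-1}\Big(1+\frac1l\Big)=\frac p2,
$$
so $a_p\leq3a_2/(p+1)$. Since $m\geq7$, the value of $h_{p-2}$ in \eqref{tail} is at most $\binom p2 7^{2-p}$. Hence
$$
\sum_{p\geq3}a_p\Delta_p\geq-\tfrac32a_2\kappa(v)\sum_{p\geq3}(p-1)7^{2-p}=-\tfrac{13}{24}a_2\kappa(v),
$$
and \eqref{surplus} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDHSS} Borodachov, S. V., Boyvalenkov, P. G., Dragnev, P. D., Hardin, D. P., Saff, E. B., Stoyanova, M. M., Bounds on energy and potentials of discrete measures on the sphere, arXiv preprint, December 2024.

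\bibitem{BHS} Borodachov, S. V., Hardin, D. P., Saff, E. B., Discrete Energy on Rectifiable Sets, Springer, 2019.

\bibitem{BC} Bukh, B., Cox, C., Nearly orthogonal vectors and small antipodal spherical codes, Israel J. Math. {\bf 238}, 359--388 (2020).

\bibitem{CK} Cohn, H., Kumar, A., Universally optimal distribution of points on spheres, J. Amer. Math. Soc. {\bf 20}, 99--148 (2007).

\bibitem{CLL} Cohn, H., de Laat, D., Leijenhorst, N., Optimality of spherical codes via exact semidefinite programming bounds, arXiv:2403.16874.

\bibitem{Dra} Dragnev, P. D., Log-optimal configurations on the sphere, Contemp. Math. {\bf 661}, 41--55 (2016).

\bibitem{DLT} Dragnev, P. D., Legg, D. A., Townsend, D. W., Discrete logarithmic energy on the sphere, Pacific J. Math. {\bf 207}, 345--358 (2002).

\bibitem{DM} Dragnev, P. D., Musin, O. R., Log-optimal $(d+2)$-configurations in $d$-dimensions, Trans. Amer. Math. Soc. Ser. B {\bf 10}, 155--170 (2023).

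\bibitem{GP} Glazyrin, A., Park, J., Repeated minimizers of $p$-frame energies, SIAM J. Discrete Math. {\bf 34}, 2411--2423 (2020).

\bibitem{HS} Hou, X., Shao, J., Spherical distribution of 5 points with maximal distance sum, Discrete Comput. Geom. {\bf 46}, 156--174 (2011).

\bibitem{KY} Kolushov, A. V., Yudin, V. A., Extremal dispositions of points on the sphere, Anal. Math. {\bf 23}, 25--34 (1997).

\bibitem{KLT} Kryvonos, L., Liehr, L., Taylor, M. A., Energy minimization for eight points on the sphere, arXiv:2609.22077.

\bibitem{Kup} Kuperberg, W., Optimal arrangements in packing congruent balls in a spherical container, Discrete Comput. Geom. {\bf 37}, 205--212 (2007).

\bibitem{Ran} Rankin, R. A., The closest packing of spherical caps in $n$ dimensions, Proc. Glasgow Math. Assoc. {\bf 2}, 139--144 (1955).

\bibitem{Sch1} Schwartz, R. E., The five-electron case of Thomson's problem, Exp. Math. {\bf 22}, 157--186 (2013).

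\bibitem{Sch2} Schwartz, R. E., Five point energy minimization: a synopsis, Constr. Approx. {\bf 51}, 537--564 (2020).

\bibitem{Sma} Smale, S., Mathematical problems for the next century, Math. Intelligencer {\bf 20}, no. 2, 7--15 (1998).

\bibitem{Yud} Yudin, V. A., Minimum potential energy of a point system of charges, Discrete Math. Appl. {\bf 3}, 75--81 (1993).

\end{thebibliography}

\end{document}
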